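\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Gerhardt--Urbas type theorems for inverse anisotropic curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expansion of star-shaped $k$-convex hypersurfaces of $\R^{n+1}$ by the inverse of a quotient $(\si_k/\si_l)^{1/(k-l)}$ of anisotropic curvatures. For $2\le k\le n-1$ we prove that the flow exists for all time, for all such initial data, if and only if the Wulff shape is an ellipsoid. For every other Wulff shape an open set of initial hypersurfaces, convex if $l\ge1$, develops a curvature singularity in arbitrarily short time. This settles in the negative the long time existence problem left open by Xia \cite{X1}. We also obtain singularities for $k=n$, $l\geq 1$, and in particular for surfaces in $\R^3$.
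\end{abstract}

\section*{Introduction}

Let $\W\subset\R^{n+1}$, $n\ge2$, be a \emph{Wulff shape}, that is, a smooth closed convex hypersurface of positive Gauss curvature which encloses the origin. Let $F$ be its support function and let $\xi(\nu)=DF(\nu)$ be the point of $\W$ with outer normal $\nu$. The \emph{anisotropic principal curvatures} $\ka=(\ka_1,\dots,\ka_n)$ of an immersion $X$ with unit normal $\nu$ are the eigenvalues of $(dX)^{-1}d(\xi\circ\nu)$. We call $X$ \emph{$k$-convex} if $\si_1(\ka),\dots,\si_k(\ka)>0$, and \emph{star-shaped} if $\ip X\nu>0$. The inverse anisotropic curvature flow
\begin{equation}\label{flow}
\p_tX=\frac{\xi(\nu)}{f(\ka)},\qquad f=\Big(\frac{\si_k}{\si_l}\Big)^{1/(k-l)},\quad 0\le l<k\le n,
\end{equation}
is parabolic on $k$-convex hypersurfaces.

When $\W$ is the unit sphere, Gerhardt \cite{G} and Urbas \cite{U} proved that every closed star-shaped $k$-convex hypersurface evolves smoothly for all time and becomes round. Guan and Li \cite{GL} used the case $l=k-1$ to prove the quermassintegral inequalities for such hypersurfaces; see \cite{L} for a recent extension. The same flow is the natural tool for the corresponding inequalities between mixed volumes, in which the ball is replaced by the body bounded by $\W$.

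For general $\W$, Andrews \cite{A} obtained estimates up to first order for a class of speeds. Xia \cite{X1} proved the full analogue of the Gerhardt--Urbas theorem for $k=1$, using the quasilinear structure of the anisotropic mean curvature. Weak solutions for $k=1$ are studied in \cite{GWZ}. Fully nonlinear flows have been treated for strictly convex initial data and particular classes of speeds (\cite{X2}, \cite{WX}). The star-shaped problem for $k\ge2$ is discussed in \cite[Section 6]{X1} and left open there. What is missing is the curvature estimate: third and fourth derivatives of $F$ enter the evolution of the largest curvature without a sign.

We show that this estimate is false, and we determine the Wulff shapes for which the flow stays smooth.

\begin{theorem}[\bf Main result]\label{main}
Let $2\le k\le n-1$ and $0\le l<k$. The flow \eqref{flow} has a smooth solution on $[0,\infty)$ for every smooth closed star-shaped $k$-convex initial hypersurface if and only if $\W$ is an ellipsoid.
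\end{theorem}

The ellipsoid need not be centred at the origin. In all other cases the singularities are stable and occur near the self-similar solution.

\begin{theorem}[\bf Formation of singularities]\label{sing}
Let $2\le k\le n-1$ and $0\le l<k$, and suppose that $\W$ is not an ellipsoid. For every $\tau>0$ there is a nonempty set $\mathcal U$ of smooth closed star-shaped $k$-convex hypersurfaces, open in the $C^\infty$ topology, such that for every $M_0\in\mathcal U$:
\begin{enumerate}
\item $M_0$ is within distance $\tau$ of $\W$ in $C^1$, and it is strictly convex if $l\ge1$;
\item the maximal existence time $T$ of \eqref{flow} is less than $\tau$;
\item on $[0,T)$ the functions $\ip X\nu$ and $f$ stay between positive constants, while $\si_1(\ka)$ is unbounded.
\end{enumerate}
\end{theorem}

For $k=n$ we do not classify the Wulff shapes, but singularities still occur.

\begin{theorem}\label{top}
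Let $k=n\ge2$ and $1\le l\le n-1$. There are Wulff shapes, with support function arbitrarily close to $1$ in $C^3(S^n)$, for which the conclusion of Theorem \ref{sing} holds.
\end{theorem}

Thus a Gerhardt--Urbas theorem valid for all Wulff shapes is impossible unless $(k,l)=(1,0)$, which is Xia's case, or $(k,l)=(n,0)$, which is a flow by Gauss curvature. Our results concern the smooth flow only. They make no assertion about the mixed volume inequalities themselves.

In our examples a radius of curvature reaches zero while the equation, written in dual variables, remains elliptic. Andrews, McCoy and Zheng \cite{AMZ} used this mechanism to exhibit loss of smoothness in isotropic contraction flows of convex hypersurfaces. Its elliptic prototypes are the Heinz--Lewy examples for Monge--Amp\`ere equations with gradient terms (see \cite{S}). The new point is that the affine cubic form of $\W$ contributes a term of arbitrary sign to the equation for the vanishing radius. For $l=0$ the equation also ceases to be parabolic at the singular point, and we need a stability estimate which tolerates this.

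\section{Preliminaries}

We collect the algebraic facts and the notation used in the proofs.

We set $\si_0=1$, and $\si_j=0$ if $j$ is negative or exceeds the number of variables. Let $\Gamma_k=\{\si_1>0,\dots,\si_k>0\}$, and let $\Gamma_0$ be the whole space. The following facts are standard (\cite{CNS}, \cite[Ch.~XV]{Lb}). The symmetric matrices with eigenvalues in $\Gamma_k$ form an open convex cone, stable under addition of semipositive matrices. On this cone $f$ is concave. On $\Gamma_k$ it has positive partial derivatives, and it tends to zero at $\p\Gamma_k$. For all real vectors and $j\ge1$ we have Newton's inequality
\begin{equation}\label{newton}
\si_{j-1}\si_{j+1}\le\tfrac j{j+1}\si_j^2 .
\end{equation}

From now on $k\ge2$. We shall meet points with curvatures $(+\infty,\ka')$, where $\ka'\in\R^{n-1}$ satisfies
\begin{equation}\label{C}
\begin{cases}
\text{all entries of $\ka'$ are positive},&\text{if } l\ge1,\\
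k\le n-1,\ \ka'\in\Gamma_{k-2}\text{ and no entry of $\ka'$ is zero},&\text{if } l=0.
\end{cases}
\end{equation}

\begin{lemma}\label{alg}
Suppose that $\ka'$ satisfies \eqref{C} and $\si_{k-1}(\ka')=g\,\si_{l-1}(\ka')$ with $g>0$. Then $\si_k(\ka')<g\,\si_l(\ka')$, and all partial derivatives of $\si_{k-1}-g\,\si_{l-1}$ are positive at $\ka'$.
\end{lemma}

\begin{proof}
Let $l\ge1$. The first claim holds because the ratios $\si_j/\si_{j-1}$ strictly decrease in $j$, by \eqref{newton}. The second is the monotonicity of $\si_{k-1}/\si_{l-1}$.

Let $l=0$. Then $\si_{k-1}(\ka')=0$, so $\si_k(\ka')\le0<g$ by \eqref{newton}. Fix an entry $\ka_i$ of $\ka'$ and let $a_j$ be the $j$-th symmetric function of the other entries. We need $a_{k-2}>0$, which is trivial for $k=2$. For $k\ge3$, the relation $a_{k-1}+\ka_ia_{k-2}=0$ and \eqref{newton} give
$$a_{k-2}\,\si_{k-2}(\ka')=a_{k-2}^2-a_{k-3}a_{k-1}\ge0 ,$$
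so $a_{k-2}\ge0$. Suppose $a_{k-2}=0$. Then also $a_{k-1}=0$. The polynomial $\sum a_jz^j$ has only real roots and degree $n-2\ge k-1$, and its derivative of order $k-2$ has a multiple root at $0$. By Rolle's theorem $0$ is a root of the polynomial itself, contradicting $a_0=1$.
\end{proof}

The flow is invariant under translations and dilations of $X$. It is also invariant under a linear map applied to both $X$ and $\W$, because $\xi(\nu)$ is the point of $\W$ with the same oriented tangent hyperplane as $X$. Solutions exist for a short time and are unique. The radial function of a star-shaped solution satisfies a parabolic equation which is convex in the second derivatives. Hence Krylov's estimate \cite{K} and Schauder theory give the usual continuation principle.

\begin{prop}\label{cont}
Let $X$ solve \eqref{flow} on $[0,T)$, $T<\infty$. If $X$ is bounded, $\ip X\nu\ge c>0$, and $\ka$ stays in a compact subset of $\Gamma_k$, then the solution extends smoothly beyond $T$.
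\end{prop}

Extend $F$ to be homogeneous of degree one and put $\phi(q)=F(q,-1)$ for $q\in\R^n$. The graph of a function $u$, with normal parallel to $(Du,-1)$, has as curvatures the eigenvalues of $D^2\phi(Du)D^2u$. So it is $k$-convex exactly when $D^2u$ lies in the convex cone
$$\mathcal C(Du),\qquad \mathcal C(q)=\{B:\ \text{the eigenvalues of $D^2\phi(q)B$ lie in }\Gamma_k\}.$$

\begin{lemma}\label{cone}
There is a constant $C$ such that for $q,q'$ near $0$, if $B\in\mathcal C(q)$ and $B\ge-I$, then $B+C|q-q'|I\in\mathcal C(q')$.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_i$ of $D^2\phi(q)B$ are the min-max values of the quotient of the quadratic forms $B$ and $D^2\phi(q)^{-1}$. Replacing $q$ by $q'$ multiplies this quotient by a factor in $[1-\vartheta,1+\vartheta]$, where $\vartheta=O(|q-q'|)$. Since $B\ge -I$, the new eigenvalues are at least $(1-\vartheta)\lambda_i-C'\vartheta$. Adding $C|q-q'|I$ to $B$ makes them at least $(1-\vartheta)\lambda_i$.
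\end{proof}

Given a point of $\W$, we can make a linear change of coordinates so that its outer normal is $-e_{n+1}$ and
\begin{equation}\label{norm}
D^2\phi(0)=I.
\end{equation}
Near this point $\W$ is the graph of the Legendre transform of $\phi$, whose third derivative at the point is $-D^3\phi(0)$. The trace-free part of this tensor is, up to a constant factor, the affine cubic form of $\W$. By the Pick--Berwald theorem \cite[Ch.~II, \S4]{NS}, a connected nondegenerate hypersurface of dimension at least two whose cubic form vanishes identically lies in a quadric.

\begin{lemma}\label{pick}
If $n\ge3$ and $\W$ is not an ellipsoid, then in suitable linear coordinates \eqref{norm} holds and $\phi_{1,n-1,n}(0)\ne0$.
\end{lemma}

\begin{proof}
Choose a point where the cubic form is not zero. The symmetrized products of orthonormal triples of vectors span a nonzero $O(n)$-invariant space of trace-free symmetric $3$-tensors. By irreducibility they span all such tensors. Hence $D^3\phi(0)$ is nonzero on some orthonormal triple, which we rotate to $e_1,e_{n-1},e_n$.
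\end{proof}

Finally we write the flow in a form which allows infinite curvatures. A \emph{front} is a smooth map $(X,\nu)$ from an $n$-manifold to $\R^{n+1}\times S^n$ with $\ip{dX}\nu=0$. Write $\xi$ for $\xi\circ\nu$. Both $dX$ and $d\xi$ take values in $\nu^\perp$, and we define $P_0,\dots,P_n$ by
$$\det(dX+z\,d\xi)=\sum_jP_jz^j .$$
A different choice of the volume forms used in the determinant multiplies all $P_j$ by the same nonvanishing function. Where $P_0\ne0$, the map $X$ is an immersion and $P_j=P_0\,\si_j(\ka)$. For a family of fronts the speed
$$V=\ip{\p_tX}\nu/F(\nu)$$
does not depend on the parametrization. A family of $k$-convex immersions solves \eqref{flow}, up to reparametrization, if and only if $V>0$ and
\begin{equation}\label{E}
E:=V^{l-k}P_l-P_k=0 .
\end{equation}
For constant $s$, the \emph{parallel} family $(X+s\xi,\nu)$ consists of fronts and has the same speed $V$.

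\section{Blow-up of the curvature -- reduction to a local construction}

Assume \eqref{norm}. Let $v(p,y,t)$ be smooth near the origin, where $p\in\R$ and $y=(y_2,\dots,y_n)$. The partial Legendre transform associates with $v$ the family of fronts
$$X=(v_p,\,y,\,pv_p-v),\qquad \nu=\frac{(q,-1)}{\sqrt{1+|q|^2}},\qquad q=(p,-v_y).$$
Identify $\nu^\perp$ with $\R^n$ by dropping the last coordinate. Then $V=v_t/\phi(q)$ and
\begin{equation}\label{legendre}
\sum_jP_jz^j=\det\left[\begin{pmatrix}v_{pp}&v_{py}\\0&I\end{pmatrix}
+zD^2\phi(q)\begin{pmatrix}1&0\\-v_{yp}&-v_{yy}\end{pmatrix}\right].
\end{equation}
In particular $P_0=\rho$, where $\rho:=v_{pp}$. A function is \emph{flat} at a point if it vanishes there to infinite order.

\begin{definition}\label{germ}
We call $v$ a \emph{singular germ} if the following hold at $(p,y,t)=0$:
\begin{enumerate}
\item $v$, $v_p$, $v_y$ and $v_{py}$ vanish, $v_t>0$, and $E$ is flat;
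\item $\rho=0$, $D_{p,y}\rho=0$, $D^2_{p,y}\rho>0$ and $\rho_t<0$;
\item the vector $\ka'$ of eigenvalues of $-v_{yy}$ satisfies \eqref{C}.
\end{enumerate}
\end{definition}

For such a germ, \eqref{legendre} gives
\begin{equation}\label{origin}
P_j(0)=\si_{j-1}(\ka'),\qquad\text{so }P_1(0),\dots,P_{k-1}(0)>0 .
\end{equation}

\begin{prop}\label{reduction}
Let $2\le k\le n$ and $0\le l<k$. If a singular germ exists, then the conclusion of Theorem \ref{sing} holds.
\end{prop}

\begin{proof}
We close up the germ, extend it to an approximate solution on a closed manifold, and show that a true solution has to follow it.

\medskip\noindent\emph{Step 1: a closed front.}
At $t=0$ we have $\rho\ge c(p^2+|y|^2)$ near the origin. Hence $(p,y)\mapsto x=(v_p,y)$ is a local homeomorphism, and a local diffeomorphism away from $0$. The front is therefore the graph of a function $u(x)$ which is $C^1$, smooth away from $0$, and satisfies $u(0)=0$, $Du=q$ and $Du(0)=0$. As a quadratic form,
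$$D^2u=dq\cdot dx=\rho\,dp^2-v_{yy}(dy,dy).$$
So $D^2u$ is bounded below, and it is positive definite if $l\ge1$. By \eqref{origin} we have $P_l\ge c(p^2+|y|^2)$. Since $E$ is flat, $P_k>0$ in a punctured neighbourhood of $0$. Thus the graph is $k$-convex there.

Fix a small $r>0$. Definition \ref{germ} is invariant under the dilations $v\mapsto v(p,Ry,t)/R$, which replace $u$ by $u(Rx)/R$. Taking $R$ small we may assume that on the ball $\{|x|\le r\}$
$$|u|\le r^2/100,\qquad |Du|\le r,\qquad D^2u\ge-I .$$
Translate $\W$ so that its lowest point is $(0,-r^2/8)$. Near this point it is the graph of
$$u_*=\tfrac12|x|^2-\tfrac18r^2+O(|x|^3).$$
For small $r$ we have $u-u_*>r^2/20$ on $\{|x|\le r/4\}$, and $u-u_*<-r^2/20$ near $\{|x|=r\}$. Let $\chi$ be a smooth convex function with $\chi(a)=\max(a,0)$ for $|a|\ge r^2/20$. Put
$$\tilde u=u_*+\chi(u-u_*),\qquad \theta=\chi'(u-u_*)\in[0,1].$$
Then $|D\tilde u-Du|\le C(1-\theta)r$. Away from $0$,
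$$D^2\tilde u\ge\theta\big(D^2u+C'(1-\theta)rI\big)+(1-\theta)\big(D^2u_*-C'\theta rI\big).$$
For a suitable $C'$ independent of $r$, the first bracket belongs to $\mathcal C(D\tilde u)$ by Lemma \ref{cone}. The second is positive definite for small $r$. Hence $D^2\tilde u\in\mathcal C(D\tilde u)$, and $D^2\tilde u>0$ if $l\ge1$.

Replace the graph of $u_*$ over $\{|x|\le r\}$ by that of $\tilde u$, and translate back. Near the singular point use $(p,y)$ as a chart. We obtain a front $(X_0,\nu_0)$ on a closed connected manifold $N$ and a point $o\in N$ with the following properties. Near $o$ the front is a translate of the germ at $t=0$. On $N\setminus\{o\}$ it is a $k$-convex immersion with curvatures bounded below, and these are positive if $l\ge1$. For small $r$ its image is within $\tau/2$ of $\W$ in $C^1$, and $\ip{X_0}{\nu_0}>0$.

Fix a Riemannian metric on $N$, and let $d$ be the distance to $o$.

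\medskip\noindent\emph{Step 2: a scalar equation.}
Fix $s>0$ so small that $1+s\ka_i\ge\frac12$ for all curvatures on $N\setminus\{o\}$ and for all entries of $\ka'$. Then $Y_0=X_0+s\xi(\nu_0)$ is an immersion of all of $N$. Indeed, at $o$ its differential is the matrix \eqref{legendre} with $z=s$, whose eigenvalues are $s$ and the numbers $1+s\ka_i'$.

For a function $w$ on $N$ which is small in $C^1$, let $\nu$ be the unit normal of $Y=Y_0+w\nu_0$, and define the front
$$X[w]=Y-s\xi(\nu).$$
Thus $X[0]=X_0$. Let $\tilde\ka_i$ be the anisotropic curvatures of $Y$. Normalizing the determinant by $\det dY=1$, we have
\begin{equation}\label{parallel}
\sum_jP_jz^j=\prod_i(1-s\tilde\ka_i+z\tilde\ka_i),\qquad
V=\frac{w_t\ip{\nu_0}\nu}{F(\nu)},
\end{equation}
and $\ka_i=\tilde\ka_i/(1-s\tilde\ka_i)$ where $P_0\neq0$. So for $w_t>0$ the expression $E$ is a smooth function $\HH[w]$ of the point of $N$ and of $(w,\nabla w,\nabla^2w,w_t)$. Moreover
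\begin{equation}\label{m}
m:=-\frac{\p\HH}{\p w_t}=(k-l)\frac{V^{l-k}P_l}{w_t}.
\end{equation}
At $w=0$ we have, on all of $N$,
\begin{equation}\label{lower}
P_0\ge cd^2,\qquad P_1,\dots,P_{k-1}\ge c .
\end{equation}

\medskip\noindent\emph{Step 3: an approximate solution.}
Near $(o,0)$ the fronts of the germ can be written, after reparametrization, as $X[\hat w(\cdot,t)]$ with $\hat w$ smooth and $\hat w(\cdot,0)=0$. The function $\HH[\hat w]$ is flat at $(o,0)$. Since $\rho$ and $D_{p,y}\rho$ vanish at the origin and $\rho_t<0$, we also have $\p_tP_0[\hat w](o,0)<0$.

We claim that there are $w_1,w_2,w_3\in C^\infty(N)$, with $w_1>0$, such that
$$\bar w=tw_1+\tfrac12t^2w_2+\tfrac16t^3w_3$$
satisfies $\HH[\bar w]=O(t^3)$, and $w_j-\p_t^j\hat w(\cdot,0)$ is flat at $o$. We use the fact that a flat function divided by a smooth function which is at least $cd^2$ is again smooth and flat.

On $N\setminus\{o\}$ the equation $\HH[\bar w]|_{t=0}=0$ says that $V^{l-k}=P_k/P_l$, and this defines $w_1>0$. Near $o$ the quotient $P_k/P_l$ differs from the value of $V^{l-k}$ for $\hat w$ by the flat function $\HH[\hat w]/P_l$. This proves the claim for $w_1$. For $j=1,2$,
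$$\p_t^j\HH[\bar w]\big|_{t=0}=-m\,w_{j+1}+\mathcal R_j[w_1,\dots,w_j],$$
where $\mathcal R_j$ is a smooth differential operator, and $m\ge cd^2$ by \eqref{m} and \eqref{lower}. Setting this expression equal to zero defines $w_{j+1}$ away from $o$. The derivatives of $\hat w$ satisfy the same equation up to a flat error. So the claim follows by induction.

In particular $\p_tP_0[\bar w](o,0)<0$. Together with \eqref{lower} this gives, for small $\ep>0$,
\begin{equation}\label{cross}
P_0[\bar w](\cdot,-\ep)\ge c\ep\ \text{ on }N,\qquad P_0[\bar w](o,\ep/2)\le-c\ep .
\end{equation}

\medskip\noindent\emph{Step 4: ellipticity.}
We show that $\HH^{ij}=\p\HH/\p w_{ij}$ is positive definite along $\bar w$ at $t=0$, at every point of $N$. The second fundamental form of $Y$ equals $-\ip{\nu_0}\nu w_{ij}$ plus lower order terms. The $\tilde\ka_i$ are its eigenvalues with respect to a positive definite form depending on $(w,\nabla w)$. It therefore suffices to check that $\p E/\p\tilde\ka_i<0$ for all $i$, with $g=V^{l-k}$ held fixed.

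Away from $o$ we have $E=P_l\,(g-\si_k/\si_l)$. The bracket vanishes and $\ka_i$ increases with $\tilde\ka_i$, so the assertion follows from the monotonicity of $f$.

At $o$ one curvature, say $\tilde\ka_1$, equals $1/s$, and the others are smaller. With $\si_j'=\si_j(\ka_2,\dots,\ka_n)$, formula \eqref{parallel} gives
$$E=\prod_{i\ge2}(1-s\tilde\ka_i)\cdot\Big[\tilde\ka_1(g\si'_{l-1}-\si'_{k-1})+(1-s\tilde\ka_1)(g\si'_l-\si'_k)\Big].$$
At $o$ both $g\si'_{l-1}-\si'_{k-1}$ and $1-s\tilde\ka_1$ vanish. The assertion now follows from Lemma \ref{alg}.

\medskip\noindent\emph{Step 5: stability.}
Below, the constants do not depend on the small parameter $\ep$. Let $w_0$ be any smooth function with
$$\|w_0-\bar w(\cdot,-\ep)\|_{C^2}<\ep^3,$$
and let $M_0=X[w_0]$. By \eqref{lower} and \eqref{cross} we have $P_0,\dots,P_{k-1}\ge c\ep$ for $w_0$. Since $\HH[\bar w]=O(t^3)$, we also have $P_k\ge cP_l-C\ep^3>0$. Thus $M_0$ is a $k$-convex immersion with $\ip X\nu>0$. Its radial projection is a covering of $S^n$, so it is embedded. It is within $\tau$ of $\W$ in $C^1$.

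If $l\ge1$, all $\tilde\ka_i$ are positive, as they are for $w=0$. They are less than $1/s$, because this holds away from $o$, $N$ is connected and $P_0$ does not vanish. So in this case $M_0$ is strictly convex.

Every hypersurface which is $C^\infty$ close to $X[\bar w(\cdot,-\ep)]$ is of the form $X[w_0]$, as one sees by passing to its parallel hypersurface. Hence the hypersurfaces $M_0$ contain a nonempty open set $\mathcal U$.

While $P_0,\dots,P_k>0$, the equation $\HH[w]=0$ can be solved for $w_t$ and is strictly parabolic. Let $w$ be its solution with $w(\cdot,-\ep)=w_0$. Up to reparametrization, $X[w]$ is the flow \eqref{flow} starting from $M_0$ at time $-\ep$. Put
$$e=w-\bar w,\qquad U=(e,\nabla e,\nabla^2e,e_t),\qquad Z=|U|^2 .$$
At $t=-\ep$ the values of $V^{l-k}P_l$ for $w$ and for $\bar w$ differ by $O(\ep^3)$, and $P_l\ge c\ep$. So $|e_t|\le C\ep^2$ and
\begin{equation}\label{initial}
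Z(\cdot,-\ep)\le C\ep^4 .
\end{equation}
Let $\delta_0>0$ be a small constant, to be fixed below. Let $[-\ep,T_1)$, $T_1\le\ep$, be the largest interval on which $w$ is smooth, $P_0,\dots,P_k>0$ and $|U|<\delta_0$. We claim that
\begin{equation}\label{stab}
Z\le C\ep^4\quad\text{on }N\times[-\ep,T_1).
\end{equation}

Let $\LL=\HH^{ij}\nabla_i\nabla_j-m\,\p_t$, with coefficients evaluated along $w$. By Step 4, $\HH^{ij}$ is uniformly positive if $\delta_0$ and $\ep$ are small. By \eqref{m}, $m$ is positive and bounded, but it has no uniform lower bound when $l=0$. We first show that
\begin{equation}\label{LU}
|\LL U|\le C\big(|U|+|\nabla U|+|\nabla U|^2+\ep^2\big).
\end{equation}
For the components $e$ and $\nabla e$ this is immediate, since $\LL e$ and $\LL\nabla e$ involve only components of $U$ and $\nabla U$. For the others, write the equation as
$$G(t,U)=-\HH[\bar w],\qquad G(t,U):=\HH[\bar w+e]-\HH[\bar w].$$
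Here $G$ is a fixed smooth function of $t$, $U$ and the point of $N$, and it vanishes for $U=0$. Hence its derivatives with respect to $t$ and the point are $O(|U|)$. One derivative in $t$ gives
$$\LL e_t=O(|U|+|\nabla U|+\ep^2).$$
Two covariant derivatives, followed by commutation of derivatives, give
$$\LL\nabla^2e=O(|U|+|\nabla U|+|\nabla U|^2+\ep^3).$$
This proves \eqref{LU}. Consequently, for small $\delta_0$,
\begin{equation}\label{LZ}
\LL Z\ge c|\nabla U|^2-2|U|\,|\LL U|\ge-C_1Z-C_1\ep^4 .
\end{equation}

Next we construct a barrier. For small $r_0$ choose $\zeta\in C^\infty(N)$ with $1\le\zeta\le2$ and $\zeta=2-d^2/(2r_0^2)$ on $\{d\le r_0\}$. Fix $r_0$ so small that
$$\HH^{ij}\nabla_i\nabla_j\zeta\le-2C_1-1\quad\text{on }\{d\le r_0\}.$$
Now decrease $\delta_0$ and the upper bound for $\ep$; this does not affect $C_1$. By \eqref{m} and \eqref{lower} we then have $m\ge m_0>0$ on $\{d\ge r_0\}$. For a large constant $\Lambda$ the function $\beta=\zeta\exp(\Lambda(t+\ep))$ therefore satisfies
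$$\LL\beta+C_1\beta\le-1\quad\text{on all of }N .$$
Choose $K$ larger than $C_1$ and than the constant in \eqref{initial}. At a first point where $Z=K\ep^4\beta$ we would have $\LL(Z-K\ep^4\beta)\le0$, because $m\ge0$. But at such a point \eqref{LZ} gives $\LL(Z-K\ep^4\beta)\ge(K-C_1)\ep^4>0$. Hence $Z<K\ep^4\beta$, and \eqref{stab} follows.

\medskip\noindent\emph{Step 6: blow-up.}
By \eqref{stab}, $|P_0[w]-P_0[\bar w]|\le C\ep^2$. Since $P_0[w]>0$, \eqref{cross} forces $T_1\le\ep/2$. On $[-\ep,T_1)$ the functions $\ip X\nu$, $V=1/f$ and $P_1,\dots,P_{k-1}$ stay between positive constants.

Suppose that $P_0$ were bounded away from zero on this interval. Then so would be $P_k=V^{l-k}P_l$, and $\ka$ would stay in a compact subset of $\Gamma_k$. By Proposition \ref{cont} the flow would extend smoothly beyond $T_1$. So would its parallel hypersurfaces, which remain immersed because $1+s\ka_i=(1-s\tilde\ka_i)^{-1}$, and hence so would $w$. As $|U|\le C\ep^2<\delta_0$, this contradicts the choice of $T_1$.

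Therefore $\inf P_0=0$, and $\si_1(\ka)=P_1/P_0$ is unbounded as $t\to T_1$. The existence time is $T=T_1+\ep<2\ep$, which is less than $\tau$ for small $\ep$.
\end{proof}

\section{Existence of singular germs}

We construct the germ by solving a formal Cauchy problem in the \emph{space} direction $y_n$. Assume \eqref{norm}, and consider
\begin{equation}\label{Emu}
E_\mu:=\mu\Big(\frac{\phi(q)}{v_t}\Big)^{k-l}P_l-P_k=0,
\end{equation}
with $P_j$ given by \eqref{legendre}. For $\mu>0$ the substitution $v(p,y,\mu^{-1/(k-l)}t)$ turns $E_\mu$ into $E$ and preserves the other conditions of Definition \ref{germ}. So it is enough to work with $E_\mu$.

Write $y'=(y_2,\dots,y_{n-1})$. On $\{y_n=0\}$ prescribe
\begin{equation}\label{data}
\begin{split}
v&=t-\frac12\sum_{i=2}^{k-1}y_i^2-\frac\eta2\sum_{i=k}^{n-1}y_i^2
+\delta\Big(\frac{p^4}{12}+\frac{p^2}2\big(|y'|^2-t\big)\Big),\\
v_{y_n}&=-b\,p\,y_{n-1}.
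\end{split}
\end{equation}
Here $b$ is a constant and $\mu,\eta,\delta$ are small parameters. If $k=n$ we take $v_{y_n}=0$.

The expression $E_\mu$ is affine in $v_{y_ny_n}$. At the origin, for $\mu=\eta=0$, it equals $v_{y_ny_n}$. Thus for small parameters \eqref{Emu} can be solved for $v_{y_ny_n}$. The resulting equation determines successively all the derivatives $\p_{y_n}^jv$ on $\{y_n=0\}$ near the origin. They depend smoothly on the parameters. By Borel's lemma there is a smooth $v$ with these derivatives, and $E_\mu$ is flat for it at the origin. So condition 1 of Definition \ref{germ} holds.

Put
$$\gamma(p)=-v_{y_ny_n}\big|_{y=0,\,t=0}.$$
On $\{y_n=0\}$ we have $\rho=\delta(p^2+|y'|^2-t)$ and $\rho_{y_n}=0$, while $\rho_{y_ny_n}(0)=-\gamma''(0)$. Hence condition 2 holds as soon as
\begin{equation}\label{goal}
\delta>0\quad\text{and}\quad\gamma''(0)<0 .
\end{equation}

The vector $\ka'$ consists of $k-2$ entries equal to $1$, $n-k$ entries equal to $\eta$, and $\gamma(0)$. It satisfies
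$$\si_{k-1}(\ka')=\mu\,\phi(0)^{k-l}\si_{l-1}(\ka').$$
If $l\ge1$, then $\gamma(0)>0$ for $\eta=0$ and small $\mu>0$, hence also for $0<\eta\ll\mu$. If $l=0$ and $k\le n-1$, then for small $\eta>0$ we have $\ka'\in\Gamma_{k-2}$, and $\si_{k-1}(\ka')=0$ forces $\gamma(0)<0$. In both cases condition 3 holds when $0<\eta\ll\mu\ll1$.

It remains to arrange that $\gamma''(0)<0$. We compute $\gamma$ for $\delta=0$. On the line $\{y=0,\ t=0\}$ we then have
$$q=(p,0),\qquad v_{pp}=0,\qquad v_{py}=0,\qquad v_t=1.$$
Let $B(p)=-v_{yy}$, and let
$$A(p)=\big(\phi_{ij}-\phi_{1i}\phi_{1j}/\phi_{11}\big)_{2\le i,j\le n},$$
evaluated at $(p,0)$. Taking the Schur complement of the first diagonal entry in \eqref{legendre}, we get
$$\sum_j P_jz^j=z\,\phi_{11}\det(I+zAB).$$
So along this line \eqref{Emu} reads
\begin{equation}\label{axis}
\si_{k-1}(AB)=\mu\,\phi(p,0)^{k-l}\si_{l-1}(AB).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sing}]
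Use the coordinates of Lemma \ref{pick}, and put $\alpha=\phi_{1,n-1,n}(0)\ne0$. Then
$$A=I+O(p),\qquad A_{n-1,n}=\alpha p+O(p^2).$$
Take first $\mu=\eta=\delta=0$, and let $T=\{2,\dots,k-1\}$. Since $k\le n-1$, the indices $n-1$ and $n$ are not in $T$. The matrix $B$ is block diagonal. It is the identity on $T$, it equals
$$\begin{pmatrix}0&bp\\bp&\gamma\end{pmatrix}$$
on $\{n-1,n\}$, and it is zero elsewhere. Denote by $A[I|I']$ the minor of $A$ with rows $I$ and columns $I'$, and write $A[I]=A[I|I]$. The Cauchy--Binet formula gives
\begin{align*}
\si_{k-1}(AB)&=\gamma\,A[T\cup\{n\}]+2bp\,A[T\cup\{n-1\}\,|\,T\cup\{n\}]\\
&\qquad-b^2p^2\sum_{i\in T}A[(T\setminus\{i\})\cup\{n-1,n\}]\\
&=\gamma\,(1+O(p))+\big(2b\alpha-(k-2)b^2\big)p^2+O(p^3).
\end{align*}
By \eqref{axis} this vanishes. With the choice $b=\alpha/k$ we obtain
$$\gamma''(0)=2(k-2)b^2-4b\alpha=-\frac{2k+4}{k^2}\,\alpha^2<0 .$$
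This inequality persists for all small $\mu,\eta,\delta$. Choosing them positive, with $\eta\ll\mu$, we get \eqref{goal} and hence a singular germ. Proposition \ref{reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\vartheta$ be a cut-off function equal to $1$ near $0$. Modify the support function of the unit sphere near $-e_{n+1}$ so that
$$\phi(q)=\sqrt{1+|q|^2}+\tfrac14\Lambda\, q_1^2q_n^2\,\vartheta(q/r).$$
For fixed $\Lambda$ the modification tends to zero in $C^3$ as $r\to0$. So for small $r$ it defines a Wulff shape satisfying \eqref{norm}.

Fix a small $\mu>0$, independently of $\Lambda$, and take $\delta=0$. For $p$ near $0$ the matrix $A$ is diagonal, and $B=\diag(1,\dots,1,\gamma)$. Among the data in \eqref{axis}, only
$$A_{nn}=(1+p^2)^{-1/2}+\tfrac12\Lambda p^2$$
depends on $\Lambda$, and it enters only through the product $A_{nn}\gamma$. This product is therefore independent of $\Lambda$. It follows that
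$$\gamma''(0)=C-\Lambda\gamma(0),$$
where $C$ and $\gamma(0)>0$ do not depend on $\Lambda$. Choose $\Lambda$ so large that $\gamma''(0)<0$. Then choose $r$ and $\delta>0$ small. This gives a singular germ, and Proposition \ref{reduction} applies.
\end{proof}

\section{Long time existence for ellipsoids}

Theorem \ref{sing} gives one implication in Theorem \ref{main}. The other is the next statement. For an ellipsoid centred at the origin it is the theorem of Gerhardt and Urbas, and we adapt their maximum principle argument to an arbitrary centre.

\begin{prop}
If $\W$ is an ellipsoid, then \eqref{flow} has a smooth solution on $[0,\infty)$ for every smooth closed star-shaped $k$-convex initial hypersurface.
\end{prop}

\begin{proof}
After a linear map, $\W$ is the unit sphere centred at a point $a$ with $|a|<1$. Then $\xi=\nu+a$ and $F=1+\ip a\nu$, and the $\ka_i$ are the Euclidean principal curvatures. Let $S=(h_{ij})$ be the Weingarten map, and put
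$$\psi=1/f,\qquad h=\ip X\nu,\qquad \LL=\p_t-F\psi^2f^{ij}\nabla_i\nabla_j,\qquad Q=F\psi^2\sum_if^{ii}\ka_i^2\ge0,$$
where $f^{ij}=\p f/\p h_{ij}$. We compute in an orthonormal frame $e_i$ which diagonalizes $S$, and write $a_i=\ip a{e_i}$.

From $\p_tX=\psi(\nu+a)$ we get $\p_t\nu=-F\nabla\psi$. Differentiating $d\nu=dX\circ S$ in time gives
\begin{equation}\label{St}
(\p_tS)_{ii}=-F\nabla_i\nabla_i\psi-2\ka_ia_i\nabla_i\psi-\psi\ka_i^2 .
\end{equation}
We also have $\p_t\psi=-\psi^2\sum f^{ii}(\p_tS)_{ii}$ and $\nabla_iF=\ka_ia_i$. By the Codazzi equations and the homogeneity of $f$,
\begin{align*}
f^{ij}\nabla_i\nabla_jh&=f+\ip X{\nabla f}-h\sum f^{ii}\ka_i^2,\\
f^{ij}\nabla_i\nabla_jF&=\ip a{\nabla f}-(F-1)\sum f^{ii}\ka_i^2 .
\end{align*}
Substitution yields
\begin{equation}\label{two}
\LL h=Qh,\qquad \LL(\psi F)=Q\,\psi F .
\end{equation}

Let $\ka_1$ be the largest curvature. Simons' identity and the concavity of $f$ give
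$$\nabla_1\nabla_1f\le f^{ij}\nabla_i\nabla_jh_{11}+\ka_1\sum f^{ii}\ka_i^2-f\ka_1^2 .$$
Moreover $\nabla_1\nabla_1\psi=-\psi^2\nabla_1\nabla_1f+2(\nabla_1\psi)^2/\psi$. Insert both relations in \eqref{St}. In the usual barrier sense we obtain
\begin{align*}
\LL\ka_1&\le Q\ka_1-(1+F)\psi\ka_1^2-2F\frac{(\nabla_1\psi)^2}\psi-2\ka_1a_1\nabla_1\psi\\
&\le Q\ka_1-\Big(1+F-\frac{a_1^2}{2F}\Big)\psi\ka_1^2\ \le\ Q\ka_1 .
\end{align*}
In the last step we used $a_1^2\le1-(F-1)^2\le2F$.

By \eqref{two} and the maximum principle, $h\ge\min h(\cdot,0)>0$, the quotient $\psi F/h$ stays between its initial extreme values, and $\ka_1/h$ is bounded above by its initial maximum. In particular $|\p_tX|\le Ch\le C|X|$, so $X$ is bounded on finite time intervals. On such intervals $h$ and $f$ therefore lie between positive constants, and $\ka_1$ is bounded. Since $\si_1(\ka)>0$ and $f$ vanishes on $\p\Gamma_k$, the curvatures remain in a compact subset of $\Gamma_k$. By Proposition \ref{cont} the solution exists for all time.
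\end{proof}

\begin{thebibliography}{GWZ}

\bibitem[A]{A} B. Andrews, \emph{Evolving convex hypersurfaces}, Ph.D. thesis, Australian National University, 1993.

\bibitem[AMZ]{AMZ} B. Andrews, J. McCoy, Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations 47 (2013), 611--665.

\bibitem[CNS]{CNS} L. Caffarelli, L. Nirenberg, J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem[GWZ]{GWZ} C. Gao, Y. Wei, R. Zhou, \emph{Higher regularity of the inverse anisotropic mean curvature flow}, arXiv:2607.02067.

\bibitem[G]{G} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.

\bibitem[GL]{GL} P. Guan, J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

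\bibitem[K]{K} N. V. Krylov, \emph{Nonlinear elliptic and parabolic equations of the second order}, Reidel, Dordrecht, 1987.

\bibitem[L]{L} J. Li, \emph{The quermassintegral inequalities for $k$-convex spiral-star-shaped domains}, arXiv:2610.35394.

\bibitem[Lb]{Lb} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem[NS]{NS} K. Nomizu, T. Sasaki, \emph{Affine differential geometry}, Cambridge University Press, 1994.

\bibitem[S]{S} F. Schulz, \emph{Regularity theory for quasilinear elliptic systems and Monge--Amp\`ere equations in two dimensions}, Lecture Notes in Math. 1445, Springer, 1990.

\bibitem[U]{U} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990), 355--372.

\bibitem[WX]{WX} Y. Wei, C. Xiong, \emph{A fully nonlinear locally constrained anisotropic curvature flow}, arXiv:2103.16088.

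\bibitem[X1]{X1} C. Xia, \emph{Inverse anisotropic mean curvature flow and a Minkowski type inequality}, Adv. Math. 315 (2017), 102--129; arXiv:1506.08923.

\bibitem[X2]{X2} C. Xia, \emph{Inverse anisotropic curvature flow from convex hypersurfaces}, J. Geom. Anal. 27 (2017), 2131--2154.

\end{thebibliography}

\end{document}
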